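\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\newcommand{\Wone}{\textsf{W}[1]}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\XP}{\textsf{XP}}
\newcommand{\SPP}{\textsc{DAGSPP}}
\newcommand{\IPP}{\textsc{DAGIPP}}
\newcommand{\problembox}[3]{\par\medskip\noindent
  \fbox{\parbox{0.97\textwidth}{#1\\[2pt]
  \textsf{Input:} #2\\ \textsf{Problem:} #3}}\par\medskip}

\title{Hardness of Path Partitions by Counting Endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problems of partitioning the vertices of a directed acyclic graph into few shortest paths or few induced paths. Fernau, Foucaud, Mann, Padariya and Rao proved that both are \Wone-hard when the parameter is the number of paths. We give a short proof of their theorem by one reduction from \textsc{Clique}. The graph we construct consists of directed paths, sources and sinks attached to these paths, and one family of arcs between the paths. Where the earlier proof uses auxiliary gadgets to prescribe the endpoints of the solution paths, ours only counts endpoints.
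\end{abstract}

\section{Introduction}

Partitioning the vertices of a graph into few paths is a classical task that generalizes \textsc{Hamiltonian Path}. On directed acyclic graphs (DAGs), it reduces to bipartite matching and is solvable in polynomial time~\cite[Problem~26-2]{CLRS}. The situation changes if the paths have to be \emph{shortest} or \emph{induced}. The resulting problems on DAGs are called \SPP{} and \IPP{}. The main theorem of Fernau, Foucaud, Mann, Padariya and Rao~\cite[Theorem~4.1]{FFMPR} states that both are \Wone-hard for the number of paths. This paper gives a simpler proof of that theorem.

The proof in~\cite{FFMPR} adapts the reduction of Slivkins~\cite{Slivkins} for disjoint paths in DAGs. In Slivkins' setting, the input says where each path starts and stops. In a partition problem it does not, and much of the work in~\cite{FFMPR} goes into regaining this control. Terminals are doubled, two dummy gadgets are added to every row, and nine of the more than twenty families of arcs serve only to exclude unwanted paths. A sequence of claims then locates the endpoints and shows that they are paired as intended.

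\medskip
\noindent\textbf{Further related work.}
Lafond and Moulton~\cite{LM} showed, by a reduction from \textsc{Monotone NAE-3-SAT} with variable and clause gadgets, that \IPP{} is \NP-complete already for three paths. This strengthens the induced half of the theorem. It has no analogue for \SPP{} unless $\textsf{P}=\NP$, because \SPP{} is in \XP~\cite{FFMPR}. For the \Wone-hardness of \SPP, we know of no earlier proof other than the one in~\cite{FFMPR}. On undirected graphs, partitioning into shortest paths is in \XP{} for the number of paths~\cite{DFPT,FFMPR} and \Wone-hard for pathwidth~\cite{CDFMT1}.

\medskip
\noindent\textbf{Our contribution.}
We show that the endpoints need not be controlled. To encode a $k$-clique, we use $2k$ gadgets, each a directed path with $k-1$ sources or $k-1$ sinks attached, and we allow $k(k+2)$ paths. In any partition into induced paths, every gadget contains at least $k+2$ endpoints. The budget leaves no slack, and a gadget with exactly $k+2$ endpoints selects one vertex of the input graph. This count replaces the doubled terminals, the dummy gadgets, all nine families of forcing arcs, and the claims about them. The argument treats both problems at once, and the only result it quotes is the \Wone-hardness of \textsc{Clique}.

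Several ingredients are inherited. The layout in rows, with \emph{selector} paths that skip one block and \emph{verifier} paths that run through the skipped blocks, is due to Slivkins~\cite{Slivkins}. From~\cite{FFMPR} we take the two extra paths that cover what a selector leaves over. The observation that an induced path through a vertex contains at most one of its out-neighbors is also used there, for the forcing arcs. What we add is the endpoint count, together with a symmetric layout for which this count is tight.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:def} fixes the terminology, Section~\ref{sec:hard} contains the proof, and Section~\ref{sec:concl} discusses an open question.

\section{Definitions}\label{sec:def}

Graphs are finite and have no loops or parallel edges. Paths in a DAG are directed and may consist of a single vertex. A path \emph{starts} at its first vertex and \emph{stops} at its last one. It is \emph{shortest} if no path with the same first and last vertex has fewer arcs. It is \emph{induced} if its own arcs are the only arcs between its vertices. As in~\cite{FFMPR}, an \emph{spp} (an \emph{ipp}) is a set of shortest (induced) paths such that every vertex lies on exactly one of them.

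\problembox{\textsc{Shortest Path Partition} on DAGs (\SPP)}
{A DAG $D$ and an integer $K$, the parameter.}
{Does $D$ have an spp with at most $K$ paths?}

\problembox{\textsc{Induced Path Partition} on DAGs (\IPP)}
{A DAG $D$ and an integer $K$, the parameter.}
{Does $D$ have an ipp with at most $K$ paths?}

\begin{remark}\label{rem:induced}
In a DAG, every spp is an ipp. Indeed, an additional arc between two vertices of a path must point forward along the path, and so it is a shortcut.
\end{remark}

The problem \textsc{Clique} asks whether a given undirected graph has $k$ pairwise adjacent vertices. It is \Wone-hard when parameterized by~$k$~\cite{DF}.

\section{\Wone-hardness for DAGSPP and DAGIPP}\label{sec:hard}

\begin{theorem}[Fernau et al.~\cite{FFMPR}]\label{thm:main}
With the number $K$ of paths as parameter, both \SPP{} and \IPP{} are \Wone-hard.
\end{theorem}

\begin{proof}
Let $(G,k)$ be an instance of \textsc{Clique}, with $G=(V,E)$ and $|V|=n$. We may assume $3\le k\le n$, as the other instances are trivial. We name the vertices so that $V=\{2k,4k,\dots,2nk\}$, and we put
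\[
I=\{0,\dots,k-1\},\qquad N=2k(n+1),\qquad K=k(k+2).
\]

\noindent\textbf{Construction:}
For each $i\in I$, the digraph $D$ contains two gadgets (see Figure~\ref{fig:gadgets}).
\begin{itemize}
\item The \emph{upper gadget} consists of a path $A^i=a^i_0a^i_1\cdots a^i_N$, called its \emph{row}, and $k-1$ \emph{sources} $s^i_1,\dots,s^i_{k-1}$. Each source has an arc to every vertex of $A^i$.
\item The \emph{lower gadget} consists of a path $B^i=b^i_0b^i_1\cdots b^i_N$, called its \emph{row}, and $k-1$ \emph{sinks} $t^i_1,\dots,t^i_{k-1}$. Each sink has an arc from every vertex of $B^i$.
\end{itemize}
For all $i,j\in I$ and $u,v\in V$, with $r=(j-i)\bmod k$, we add the \emph{cross arc}
\begin{equation}\label{eq:cross}
\bigl(a^i_{u+r},\,b^j_{v-r}\bigr)
\qquad\text{if $i=j$ and $u=v$, or if $i\ne j$ and $uv\in E$.}
\end{equation}
This completes the construction, which takes polynomial time. The gadgets are acyclic and all cross arcs lead from upper to lower gadgets, so $D$ is a DAG.

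For $v\in V$, the \emph{block} of $v$ in $A^i$ is $\{a^i_{v+r}\mid r\in I\}$, and its block in $B^i$ is $\{b^i_{v-r}\mid r\in I\}$. Both ends of every cross arc lie in blocks. Each block consists of $k$ consecutive vertices of its row, and it is preceded and followed by at least $k$ vertices that lie in no block.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=0.7cm,y=0.9cm,>=stealth,
  dot/.style={circle,fill,inner sep=1.4pt}]
\foreach \x in {6,12}{
  \fill[black!15,rounded corners] (\x-0.35,1.75) rectangle (\x+2.35,2.25);
  \fill[black!15,rounded corners] (\x-2.35,-0.25) rectangle (\x+0.35,0.25);}
\foreach \x in {0,...,18}{
  \node[dot] (a\x) at (\x,2) {};
  \node[dot] (b\x) at (\x,0) {};}
\draw[->,line width=1.5pt] (a0)--(a6);
\draw[->,line width=1.5pt] (a6)--(b6);
\draw[->,line width=1.5pt] (b6)--(b18);
\draw[->] (a9)--(a18);
\draw[->] (b0)--(b3);
\foreach \x/\y in {7/1,8/2}{
  \node[dot,label=above:{$s^i_{\y}$}] (s\y) at (\x,3) {};
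  \draw[->,dashed] (s\y)--(a\x);
  \draw[->,dashed] (a\x)--(\x+0.6,1);}
\foreach \x/\y in {5/1,4/2}{
  \node[dot,label=below:{$t^i_{\y}$}] (t\y) at (\x,-1) {};
  \draw[->,dashed] (b\x)--(t\y);
  \draw[->,dashed] (\x-0.6,1)--(b\x);}
\node at (-1,2) {$A^i$};
\node at (-1,0) {$B^i$};
\node at (5.9,2.6) {$a^i_6$};
\node at (6.1,-0.6) {$b^i_6$};
\end{tikzpicture}
\caption{The two gadgets with index $i$, for $k=3$ and $V=\{6,12\}$. Blocks are shaded. Only the arcs used in Claim~\ref{cl:forward} for $v_i=6$ are drawn: the selector (thick), the two remainders (thin), and parts of four verifiers (dashed).}
\label{fig:gadgets}
\end{figure}

\begin{claim}\label{cl:forward}
If $G$ has a $k$-clique, then $D$ has an spp with $K$ paths.
\end{claim}

\begin{claimproof}
Let $\{v_i\mid i\in I\}$ be a $k$-clique. For each $i\in I$, take the following $k+2$ paths:
\begin{itemize}
\item the \emph{selector} $a^i_0\cdots a^i_{v_i}\,b^i_{v_i}\cdots b^i_N$;
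\item the two \emph{remainders} $a^i_{v_i+k}\cdots a^i_N$ and $b^i_0\cdots b^i_{v_i-k}$;
\item for each $j\in I\setminus\{i\}$, the \emph{verifier} $s^i_r\,a^i_{v_i+r}\,b^j_{v_j-r}\,t^j_r$, where $r=(j-i)\bmod k$.
\end{itemize}
If one of $i,j$ is fixed and the other takes its $k-1$ remaining values, then $r$ runs through $1,\dots,k-1$. So the verifiers cover precisely the vertices missed by the selectors and remainders, each of them once, and we have a partition.

Any path from $a^i_0$ to $b^i_N$ follows $A^i$, takes one cross arc $(a^i_u,b^i_u)$, and follows $B^i$. All such paths have $N+1$ arcs, so selectors are shortest. A remainder is the only path between its ends. Verifiers are shortest because every path from a source to a sink visits an upper row and a lower row.
\end{claimproof}

For the converse, fix any ipp $\mathbb P$ of $D$. Call a vertex \emph{active} if it is an end of a cross arc used by a path of~$\mathbb P$. The \emph{cost} of a gadget is the number of paths of $\mathbb P$ that start in it plus the number that stop in it. Thus the costs of the $2k$ gadgets add up to $2|\mathbb P|$.

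\begin{claim}\label{cl:cost}
Every gadget has cost at least $k+2$. If its cost is exactly $k+2$, then its set of active vertices is a block.
\end{claim}

\begin{claimproof}
Consider an upper gadget $F$ with row $A$. No arc enters $F$. Hence each path that meets $F$ starts in $F$, and its vertices in $A$, if any, form an interval of~$A$. The last vertex of this interval is active if the path leaves $F$, and there are no other active vertices in~$F$.

The sources of $F$ start $k-1$ different paths. Being induced, each of these \emph{source paths} contains at most one vertex of $A$. So one of the first $k$ vertices of $A$ lies on a path $P\in\mathbb P$ that is not a source path. Likewise, one of the last $k$ vertices of $A$ lies on a path $Q\in\mathbb P$ that is not a source path.

If no path leaves $F$, then $P$ and the source paths all start and stop in $F$, and the cost is at least $2k>k+2$. Otherwise, some interval ends at an active vertex. This vertex lies in a block, hence after the first $k$ and before the last $k$ vertices of $A$, and so $P\ne Q$. Thus at least $k+1$ paths start in~$F$. One path stops at the last vertex of $A$, which has no outgoing arc. The cost is therefore at least $k+2$.

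Suppose that the cost is exactly $k+2$. Then $P$, $Q$ and the source paths are the only paths that meet $F$. One of them stops at the last vertex of $A$, and the other $k$ leave~$F$. So they cut $A$ into $k+1$ nonempty intervals, of which the first $k$ end at the active vertices. The first interval contains the first $k$ vertices of $A$ and thus belongs to~$P$. Similarly, the last interval belongs to~$Q$. The intervals in between belong to source paths, so they are single vertices. Hence the $k$ active vertices are consecutive in~$A$. They all lie in blocks, and distinct blocks are separated, so they form one block.

For a lower gadget, reverse all arcs of $D$ and all paths of $\mathbb P$. Paths stay induced, costs and active vertices do not change, and the sinks become sources. The same argument then applies.
\end{claimproof}

\begin{claim}\label{cl:backward}
If $|\mathbb P|\le K$, then $G$ has a $k$-clique.
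\end{claim}

\begin{claimproof}
The costs of the $2k$ gadgets add up to at most $2K=2k(k+2)$. By Claim~\ref{cl:cost}, every cost equals $k+2$, and the active vertices of each row form a block. Say that this is the block of $u_i\in V$ in $A^i$, and the block of $v_j\in V$ in~$B^j$.

Let $i,j\in I$ and $r=(j-i)\bmod k$. The vertex $a^i_{u_i+r}$ is active, so $\mathbb P$ uses a cross arc leaving it. The subscript $u_i+r$ determines both $u_i$ and $r$, as $2k$ divides $u_i$. By~\eqref{eq:cross}, the arc therefore ends at some $b^j_{v-r}$ with $v\in V$, where $v=u_i$ if $i=j$, and $u_iv\in E$ if $i\ne j$. This end is active and lies in the block of $v$, so $v=v_j$.

Taking $i=j$ gives $v_j=u_j$ for all $j$. Taking $i\ne j$ then gives $u_iu_j\in E$. Since $G$ has no loops, the vertices $u_0,\dots,u_{k-1}$ are distinct, and they form a $k$-clique.
\end{claimproof}

By Claim~\ref{cl:forward}, a $k$-clique yields an spp with at most $K$ paths. By Remark~\ref{rem:induced}, any such spp is an ipp. By Claim~\ref{cl:backward}, any ipp with at most $K$ paths yields a $k$-clique. Hence $(D,K)$ is equivalent to $(G,k)$, both as an instance of \SPP{} and as an instance of \IPP{}. As $K$ depends only on $k$, the theorem follows.
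\end{proof}

\section{Conclusions}\label{sec:concl}

We have derived the \Wone-hardness of \SPP{} and \IPP{} from a count of endpoints inside a single type of gadget. As in~\cite{FFMPR}, the reduction runs in polynomial time and the number of paths is quadratic in the size of the clique.

Is partitioning an \emph{undirected} graph into $K$ shortest paths also \Wone-hard for the parameter~$K$? This question appears in~\cite{DFPT,FFMPR} and is still listed as open in~\cite{CDFMT2}. Our construction does not answer it. Once directions are ignored, a source puts all vertices of its row within distance two of each other, and the selectors are no longer shortest paths.

\end{document}
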